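\documentclass[fleqn,12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\cH}{\mathcal H}
\newcommand{\sect}[1]{\bigskip\noindent{\bf #1}\par\smallskip}

\begin{document}

\begin{center}
{\large\bf Bound states of the Dirac equation in a quantum phase space}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The $O(2,6)$ Dirac equation in the Snyder-Yang phase space has been proposed
as a model of quark confinement, because its square contains an oscillator
potential. The masses of its normalizable solutions are found exactly for any
strength of the potential, any constants of the algebra with
$|\kappa|<\mu\lambda$, and every irreducible unitary representation. There
are no such solutions with half-integer spin, and none with a real nonzero
mass. Bound states exist only in the trivial representation and in two
families of scalar representations. Their masses are zero or imaginary and are
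given by explicit finite tridiagonal matrices. Thus the oscillator term does
not bind quarks in this phase space, although it gives a complete set of bound
states for canonical coordinates and momenta.
\end{abstract}

\sect{1. Introduction}

The Dirac equation describes quarks at short distances, but its form in the
confinement domain is unknown. One possibility is to pass to a quantum phase
space, where coordinates and momenta obey the generalized Snyder-Yang algebra
(GSYA) [1, 2]. Khruschov introduced a Dirac equation in this space (QPSDE)
[3, 4]. He observed that its square contains the potential $\sigma^2q^2$ and
argued that it can therefore model confinement. The study of its solutions was
left as an open problem [3].

In the canonical phase space the covariant oscillator does have normalizable
states [5]. For the Yang algebra, oscillator spectra have been obtained
perturbatively in nonrelativistic versions of the model [6]. For one special
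choice of constants, QPSDE is given by Parthasarathy's Dirac operator, whose
square is a combination of Casimir operators [7]. This property is lost for
other choices. M\"ollers and Oshima found the Lorentz content of the scalar
representations of the relevant group [8], without considering a wave equation.
To our knowledge the bound states of QPSDE have not been determined.

Below we determine their masses in all irreducible unitary representations,
with no expansion in the constants. In particular, we prove that QPSDE has no
bound state with half-integer spin or with real $M\ne0$. The full result is the
Theorem at the end of Sec.~5.

\sect{2. The Dirac equation and the generalized Snyder-Yang algebra}

Let $c=\hbar=1$, $i,j=0,\dots,3$ and $g_{ij}={\rm diag}\{1,-1,-1,-1\}$. GSYA is
spanned by the Lorentz generators $F_{ij}$, two vectors $p_i$, $q_i$ and a
scalar $I$, with
\begin{gather}
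[p_i,p_j]=i\mu^2F_{ij},\quad [q_i,q_j]=i\lambda^2F_{ij},\quad
[p_i,q_j]=i(g_{ij}I+\kappa F_{ij}),\nonumber\\
[p_i,I]=i(\mu^2q_i-\kappa p_i),\quad [q_i,I]=i(\kappa q_i-\lambda^2p_i).
\end{gather}
QPSDE has the form
\begin{equation}
D\psi=M\psi,\qquad D=\gamma^ip_i+\sigma\tilde\gamma^iq_i, \label{D}
\end{equation}
where $\gamma^i,\tilde\gamma^i$ generate the Clifford algebra of the metric
$g\oplus g$ in a 16-dimensional space $S$. We assume
\begin{equation}
\sigma,\mu,\lambda>0,\qquad |\kappa|<\mu\lambda. \label{range}
\end{equation}
This includes the values $\kappa=0$, $\mu\lambda=1$ proposed for quarks in
[3, 4].

Put $\omega=\sqrt{\mu^2\lambda^2-\kappa^2}$. The substitution
$p_i=\mu F_{i4}$, $q_i=(\kappa F_{i4}+\omega F_{i5})/\mu$, $I=-\omega F_{45}$
identifies GSYA with $so(1,5)$. In particular,
\[
[F_{ic},F_{jd}]=i(\delta_{cd}F_{ij}-g_{ij}F_{cd}),\qquad c,d=4,5 .
\]
A rotation in the $45$-plane and a rotation of the pair $\gamma,\tilde\gamma$
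into a pair $\Gamma_4,\Gamma_5$ diagonalize the $2\times2$ matrix of
coefficients in $D$. Then
\begin{equation}
D=a\,\Gamma_4^iF_{i4}+b\,\Gamma_5^iF_{i5},\quad
a^2+b^2=\mu^2+\sigma^2\lambda^2,\quad ab=\sigma\omega, \label{ab}
\end{equation}
with $a\ge b>0$. Squaring gives
\begin{gather}
D^2=Q+a^2O_4+b^2O_5+abNF_{45}, \label{D2}\\
Q=p^2+\sigma^2q^2=a^2F_{i4}F^i{}_4+b^2F_{i5}F^i{}_5,\nonumber\\
O_c=\tfrac i2\Gamma_c^i\Gamma_c^jF_{ij},\qquad
N=-ig_{ij}\Gamma_4^i\Gamma_5^j.\nonumber
\end{gather}
The matrix $N$ is a sum of four commuting involutions.

We suppose that the observables generate a unitary representation of the simply
connected group $G=Spin_0(1,5)$ in a separable Hilbert space $\cH$. A
{\it bound state} is a nonzero $\psi\in\cH\otimes S$ that satisfies (\ref{D})
weakly, i.e. when tested against smooth vectors. No other domain condition is
imposed, and $M$ may be complex.

This is the sense in which the canonical oscillator binds. For
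$\mu=\lambda=\kappa=0$, $I=1$ one has $D^2=Q-\sigma N$, and on Hermite functions
$Q=2\sigma(n_0-n_1-n_2-n_3-1)$. So $D^2$ has a complete set of eigenvectors
$\phi$, and every integer multiple of $2\sigma$ occurs as $M^2$. For $M\neq0$
the nonzero vectors among $\phi\pm D\phi/M$ are bound states.

Under the Lorentz subgroup $L=SL(2,\mathbb C)$, the space $S$ is a product of
two Dirac spinors and contains only the spins 0 and 1. The half-integer spin of
a quark must therefore come from $\cH$.

The irreducible unitary representations of $G$ are known [9]; for their norms
see [8, 10]. They are realized on the cone $x^2=y_4^2+y_5^2$, $x^0>0$, where
$x\in\mathbb R^{1,3}$. Its rays form a sphere $S^4$. Apart from the trivial
representation, the list is as follows.
\begin{itemize}
\item[(a)] The principal series. It consists of square integrable sections of a
bundle over $S^4$, whose fibre $V$ is any irreducible $Spin(4)$ module. The
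degree of homogeneity has real part $-2$.
\item[(b)] The complementary series of degree $s-2$, $0<s<1$, where $V$ consists
of scalars or symmetric traceless tensors. In stereographic coordinates the norm
is equivalent to $\|(-\Delta)^{s/2}f\|_{L^2(\mathbb R^4)}$.
\item[(c)] The scalar representations $\cH^{(n)}$, with $-1\le n<0$ or
$n=0,1,2,\dots$. They consist of distributions of degree $-4-n$ in the Sobolev
space of order $-n-2$ on $S^4$. For integer $n\ge0$ these must annihilate the
spherical harmonics of degree $\le n$.
\end{itemize}
The first range in (c) is the rest of the scalar complementary series. The
second gives the end points of the tensor complementary series. Half-integer
spins occur only in (a).

In each case the distribution vectors of $\cH$ are distribution sections over
$S^4$. The group $L\times SO(2)$ has two orbits there: the sphere
$S^2=\{y=0\}$, and its complement $H^3\times S^1$, where $H^3=L/SU(2)$.

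\sect{3. The squared equation and the Lorentz subgroup}

Let $\cH$ be one of the representations (a)--(c), and let $\cH_d$ be the closed
span of its irreducible $L$-subrepresentations. We show that normalizable
solutions of
\begin{equation}
D^2\psi=M^2\psi \label{sq}
\end{equation}
lie in $\cH_d\otimes S$. We adapt Thomas's argument against flat bands of
periodic Schr\"odinger operators [11], with a Lorentz parameter in place of the
quasimomentum.

The nontrivial irreducible unitary representations $\chi=(k,\rho)$ of $L$ have
$2k\in\mathbb Z$ and $\rho$ real, or $k=0$ and $0<i\rho<1$ [12]. In the
realization on a sphere, the space $W_k$ of $SU(2)$-finite vectors does not
depend on $\rho$. The generators are affine functions of $\rho$, defined for all
complex $\rho$, and
\[
C=\tfrac12F_{ij}F^{ij}=k^2-1-\rho^2 .
\]

{\it Decomposition of a solution.} The solutions of (\ref{sq}) form a closed
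subspace of $\cH\otimes S$, invariant under the joint action of $L$ on both
factors. By smoothing over $L$ and projecting with $SU(2)$, it suffices to treat
a solution with $F_{ij}\psi\in\cH\otimes S$ and a definite total angular momentum
$J$.

Write $\cH=\int^\oplus\cH_\chi\otimes\mathcal M_\chi\,dm(\chi)$, where
$\mathcal M_\chi$ are multiplicity spaces. Let $E(\Omega)$ be the projection
belonging to a Borel set $\Omega$ of $\chi$. Tested against a smooth vector
$\phi$, each component of (\ref{sq}) reads
\[
\langle\psi_1,(Q-\bar M^2)\phi\rangle+\langle\psi_2,F_{45}\phi\rangle
+\langle\psi_3,\phi\rangle=0 .
\]
Here $\psi_1,\psi_2,\psi_3\in\cH$ are the corresponding components of $\psi$,
$abN\psi$ and $(a^2O_4+b^2O_5)\psi$.

Replace $\phi$ by $\ell\phi$, $\ell\in L$. Since $\ell$ commutes with $Q$ and
$F_{45}$, the identity holds with $\ell$ placed in front of all three second
arguments. By linearity and weak limits it holds with $E(\Omega)$ in the same
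place. As $E(\Omega)$ commutes with $F_{ij}$, the vector $E(\Omega)\psi$ is again
a solution.

The smooth vectors of $\cH$ form a separable nuclear space. By the
Gelfand-Kostyuchenko theorem (see [13], Sec.~1), for almost every $\chi$ the
fibre $\cH_\chi\otimes\mathcal M_\chi$ is embedded $L$-equivariantly in the
distribution vectors. The images $\psi_\chi$ of the components of $\psi$ satisfy
$E(\Omega)\psi=\int_\Omega\psi_\chi\,dm$ weakly. Hence almost every $\psi_\chi$
solves (\ref{sq}) and has angular momentum $J$. We now prove that, for fixed $M$
and $J$, only countably many $\chi$ admit a nonzero solution of this kind.

{\it Solutions supported on $S^2$.} A distribution supported on $S^2$ is a finite
sum of derivatives of $\delta(y)$. The highest number of derivatives is called
its {\it order}. The leading coefficient is a section of a homogeneous vector
bundle over $S^2$. The stabilizer in $L$ of a point of $S^2$ is connected and
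solvable, so this bundle has a finite filtration with line bundles as quotients.
On the sections of each line bundle, $C$ is a scalar.

Thus the distributions of order $\le r$ are annihilated by a nonzero polynomial
in $C$. This leaves countably many values of $C$, and so countably many $\chi$.

{\it Solutions on the open orbit.} A section over $S^4$ is a $V$-valued function
$f$ on $G$, covariant under right translations by the stabilizer of the ray
$e_0+e_4$. The Lie algebra $\mathfrak p$ of this stabilizer acts on $f$ from the
right by constant matrices. For $t=1,2,3$ we have, modulo $\mathfrak p$,
\begin{equation}
F_{04}\equiv0,\quad F_{t5}\equiv0,\quad F_{t4}\equiv\pm F_{t0},\quad
F_{05}\equiv\pm F_{45}. \label{mod}
\end{equation}
On the open orbit $f=f(\ell R_\theta)$, where $R_\theta$ is the rotation in the
$45$-plane, of period $4\pi$. At this point $Q$ acts by right differentiation
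with the rotated element
\begin{gather*}
\alpha F_{i4}F^i{}_4+\beta F_{i5}F^i{}_5
\pm(a^2-b^2)\sin\theta\cos\theta\,\{F_{i4},F^i{}_5\},\\
\alpha=a^2\cos^2\theta+b^2\sin^2\theta,\qquad
\beta=a^2\sin^2\theta+b^2\cos^2\theta .
\end{gather*}
Move the factors from $\mathfrak p$ to the right and use (\ref{mod}). The second
order part is $-\alpha\sum_tF_{t0}^2+\beta F_{45}^2$. Rotations also lie in
$\mathfrak p$, so $Q$ equals $\alpha C-\beta\partial_\theta^2$ plus a first order
operator with matrix coefficients.

By Frobenius reciprocity, an $L$-map from $\cH_\chi$ to distributions on the open
orbit has the form $v\mapsto A(\theta)\ell^{-1}v$, where $A$ is a distribution in
$\theta$ with values in ${\rm Hom}_{SU(2)}(W_k,V)$. Since $\chi$ is irreducible,
the restriction of $\psi_\chi$ is represented uniquely by a periodic
distribution $\Phi(\theta)$ with values in
\[
{\rm Hom}_{SU(2)}(W_k,V)\otimes(W_k\otimes S)_J .
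\]
This space is finite dimensional and independent of $\rho$. Right derivatives
along $L$ act on its first factor, and $O_4,O_5$ act on its second factor. Both
act by matrices affine in $\rho$. Therefore (\ref{sq}) becomes
\begin{equation}
\left[-\beta\partial_\theta^2-\alpha\rho^2+B_1\partial_\theta+\rho B_2+B_3\right]\Phi=0,
\label{ode}
\end{equation}
where the matrices $B_1,B_2,B_3$ are smooth, periodic and independent of $\rho$.

As $\beta\ge b^2>0$, the system is regular and $\Phi$ is smooth. Its monodromy
matrix $U(\rho)$ is entire in $\rho$. A nonzero periodic solution exists exactly
when $\det(U(\rho)-1)=0$. Put $\rho=i\tau$ with $\tau>0$, divide (\ref{ode}) by
$\beta$, and take the scalar product with $\Phi$ over a period. This gives
\[
\|\Phi'\|^2+\frac{b^2}{a^2}\tau^2\|\Phi\|^2\le
{\rm const}\left(\|\Phi'\|\|\Phi\|+(1+\tau)\|\Phi\|^2\right).
\]
For large $\tau$ this forces $\Phi=0$. The determinant is thus not identically
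zero, and for each $k$ it has only countably many zeros.

A nonzero $\psi_\chi$ is either supported on $S^2$ or gives a nonzero $\Phi$. So
the spectral measure of $\psi$ is concentrated on a countable set of $\chi$. We
have proved

\smallskip\noindent{\bf Statement 1.} {\it Every solution
$\psi\in\cH\otimes S$ of (\ref{sq}) lies in $\cH_d\otimes S$.}
\smallskip

With the spin terms omitted, the same proof applies to $Q\phi=M^2\phi$.

\sect{4. Representations which admit bound states}

Square integrable sections over $H^3\times S^1$ form a subrepresentation of a
multiple of the regular representation of $L$. They contain no irreducible
subrepresentation, since $L$ has no discrete series [12]. In case (a),
restriction to the open orbit identifies $\cH$ with such sections. Hence
$\cH_d=0$.

In case (b) choose stereographic coordinates $(u,y)\in\mathbb R^2\times\mathbb R^2$
in which $S^2$ is the plane $y=0$. The invariant square norm on the open orbit is
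$\int|f|^2|y|^{-2s}d^2u\,d^2y$. The Hardy inequality in $\mathbb R^2$ [14] reads
\[
\||y|^{-s}f\|\le{\rm const}\,\|(-\Delta_y)^{s/2}f\|,\qquad 0<s<1 .
\]
It shows that restriction is a bounded injective $L$-map into the square
integrable sections. By Schur's lemma, an irreducible subrepresentation of $\cH$
would occur among them. Again $\cH_d=0$.

For case (c) we use the theorem of M\"ollers and Oshima [8]. For the pair
$O(1,5)\supset O(1,3)\times O(2)$, with their parameter $\sigma$ equal to $2n+4$,
it gives the following. For each integer $r$ with $0\le r<n+1$, the space
$\cH_d$ contains $r+1$ copies of one irreducible scalar representation of $L$,
and it contains nothing else. Each of these representations contains every
integer spin $j>n$ exactly once.

Discrete components of this type are known to arise from restriction to a
subsphere [8, 15]. We need the following form of this fact. Let $\mathcal N$ be
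the closed $L$-invariant subspace of vectors in $\cH^{(n)}$ supported on $S^2$.
A Fourier transform in $y$ shows that a distribution of order $r$ can have
Sobolev order $-n-2$ only if $2r+2<2n+4$, i.e. $r<n+1$. For smooth coefficients
this condition is also sufficient.

By Sec.~3 a polynomial in $C$ annihilates $\mathcal N$, so
$\mathcal N\subset\cH_d$. Distributions of spin $j>n$ automatically annihilate
the harmonics of degree $\le n$. Each allowed order $r$ thus contributes $r+1$
multiplets of spin $j$ to $\mathcal N$. These are the same multiplicities as in
$\cH_d$, whence $\mathcal N=\cH_d$. Together with Statement 1 this gives

\smallskip\noindent{\bf Statement 2.} {\it In the representations (a) and (b),
Eq.~(\ref{sq}) has no nonzero normalizable solution. In $\cH^{(n)}$ every such
solution is supported on $S^2$ and has order $r<n+1$.}

\sect{5. The mass spectrum of bound states}

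It remains to solve (\ref{D}) in $\cH^{(n)}$. There
\[
F_{ij}=i(x_i\partial_j-x_j\partial_i),\quad
F_{ic}=i(x_i\partial_c+y_c\partial_i),\quad
F_{45}=-i(y_4\partial_5-y_5\partial_4),
\]
where $\partial_c=\partial/\partial y_c$. A distribution of order $r$ has the
form
\[
\psi=f(x,\partial_y)\delta(y)+\mbox{terms of lower order}.
\]
Its leading coefficient $f(x,\eta)$ is a homogeneous polynomial of degree $r$ in
$\eta=(\eta_4,\eta_5)$. In $x$ it is a distribution on the light cone $x^2=0$, of
degree $-2-\nu$, where $\nu=n-r$.

The operator $D$ anticommutes with the reflection $y\to-y$. It raises the order
by at most one, and the coefficient of order $r+1$ in $D\psi$ is
\begin{equation}
D_+f=i(a\eta_4\,\Gamma_4\!\cdot\!x+b\eta_5\,\Gamma_5\!\cdot\!x)f. \label{Dp}
\end{equation}

{\it The orbital terms.} With no summation over $c$,
\[
-F_{ic}F^i{}_c=x^2\partial_c^2+(2x\!\cdot\!\partial+4)y_c\partial_c
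+x\!\cdot\!\partial+y_c^2\,\partial_i\partial^i .
\]
The generators are tangent to the cone, so locally we may extend $\psi$ off the
cone to be independent of one light-cone component of $x$. The last term then
lowers the order. In the other terms we substitute $x^2=y_4^2+y_5^2$,
$x\cdot\partial=-2-\nu$, $\partial_c\to\eta_c$ and
$y_c\to-\partial/\partial\eta_c$. The action on $f$ is
\[
\Delta_\eta\eta_c^2+2\nu\,\partial_{\eta_c}\eta_c-2-\nu
=\eta_c^2\Delta_\eta+(2\nu+4)\eta_c\partial_{\eta_c}+\nu .
\]
Hence $D^2$ does not raise the order, and on leading coefficients
\begin{gather}
-D^2=T+a^2(\nu-O_4)+b^2(\nu-O_5)-abNF_{45}, \label{lead}\\
T=(a^2\eta_4^2+b^2\eta_5^2)\Delta_\eta
+(2\nu+4)(a^2\eta_4\partial_{\eta_4}+b^2\eta_5\partial_{\eta_5}).\nonumber
\end{gather}

{\it The spin terms.} On the light cone let $K_c(x)\subset S$ be the kernel of
$\Gamma_c\cdot x$, which coincides with its image. We have
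$O_c=x\cdot\partial-(\Gamma_c\cdot x)(\Gamma_c\cdot\partial)$. Thus
$O_c=-2-\nu$ modulo sections of $K_c$. If $f=(\Gamma_c\cdot x)v$, then $v$ has
degree $-3-\nu$, and anticommuting gives
$(\Gamma_c\cdot x)(\Gamma_c\cdot\partial)f=-(2\nu+2)f$. So $O_c=\nu$ on sections
of $K_c$. It follows that both $O_4$ and $O_5$ act as scalars on the two bundles
of rank four
\[
S_+=K_4\cap K_5,\qquad S_-=S/(K_4+K_5).
\]
The scalar is $\nu$ on $S_+$ and $-2-\nu$ on $S_-$.

To find $N$, take $x=(1,0,0,1)$ and put $\Gamma_c^\pm=\Gamma_c^0\pm\Gamma_c^3$,
so that $\Gamma_c\cdot x=\Gamma_c^-$. The part of $N$ with indices $0,3$ is
$-\frac i2(\Gamma_4^+\Gamma_5^-+\Gamma_4^-\Gamma_5^+)$. It vanishes on $S_+$ and
maps $S$ into $K_4+K_5$. The fibres of $S_\pm$ are irreducible modules for the
four transverse matrices $\Gamma_c^1,\Gamma_c^2$. On them the remaining part of
$N$ has the eigenvalues $2\varepsilon$, $\varepsilon=0,0,\pm1$.

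Now use the basis $e_m=(\eta_4+i\eta_5)^m(\eta_4-i\eta_5)^{r-m}$,
$m=0,\dots,r$, in which $F_{45}=2m-r$. Put $h_m=m(n+2-m)$. The operator
$T_{r,\varepsilon}=T-2\varepsilon abF_{45}$ is tridiagonal:
\begin{align}
T_{r,\varepsilon}e_m={}&\left[(a^2+b^2)(h_m+h_{r-m})-2\varepsilon ab(2m-r)\right]e_m\nonumber\\
&+(a^2-b^2)(h_me_{m-1}+h_{r-m}e_{m+1}). \label{T}
\end{align}
The signs $\varepsilon=\pm1$ are exchanged by $m\to r-m$. By (\ref{lead}),
\begin{equation}
-D^2=T_{r,\varepsilon}\ \mbox{ on }S_+,\qquad
-D^2=T_{r,\varepsilon}+2(n-r+1)(a^2+b^2)\ \mbox{ on }S_- . \label{pm}
\end{equation}

{\it Necessary conditions on the mass.} Let $\psi$ be a bound state of order $r$
with $M\ne0$. Split it as $\psi'+\psi''$, where $\psi'$ has parity $(-1)^r$ in
$y$ and $\psi''$ has the opposite parity. Then $\psi'$ has order $r$ and $\psi''$
has smaller order. Both solve (\ref{sq}), and $D\psi''=M\psi'$. Hence $\psi''$
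has order exactly $r-1$, and the leading coefficients obey $Mf'=D_+f''$. In
particular $1\le r<n+1$, so $n$ is a positive integer.

If $f''$ takes values in $K_4+K_5$, then (\ref{Dp}) shows that $f'$ is a nonzero
section of $S_+$. Otherwise $f''$ defines a nonzero section of $S_-$. So $-M^2$
is an eigenvalue of the first matrix in (\ref{pm}) for an order between $1$ and
$n$, or of the second for an order between $0$ and $n-1$.

{\it Existence of the states.} Fix an integer $J>n+1$. The eigenbundles of $N$ in
$S_\pm$ have helicities $0,\pm1$, so they have sections of angular momentum $J$.
Let $Z$ be the finite dimensional space of $S$-valued distributions supported on
$S^2$, with total angular momentum $J$ and order $\le r$. In the case of $S_+$,
require also that the coefficient of order $r$ lie in $S_+$. The orbital spins in
$Z$ exceed $n$, so $Z\subset\cH^{(n)}\otimes S$.

The space $Z$ is invariant under $D^2$, and (\ref{pm}) is the action on a
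quotient of $Z$. Each eigenvalue $-M^2$ in (\ref{pm}) therefore has an
eigenvector $\phi\in Z$. The vector $D\phi$ has order $\le n$. For $S_-$ this
holds because $r\le n-1$, and for $S_+$ because $D_+$ vanishes there. So
$\phi\pm D\phi/M$ are normalizable solutions with masses $\pm M$, and they are
not both zero. The reflection $y\to-y$ supplies the other sign.

For a zero mode take any allowed $n>-1$ and $\psi=f(x)\delta(y)$, where $f$ is a
section of $S_+$ with angular momentum $J$. Then $D\psi$ is odd in $y$ and has
order zero, so it vanishes.

{\it The sign of $M^2$.} Clearly $T_{0,\varepsilon}=0$. For $1\le r\le n$ all of
$h_1,\dots,h_r$ are positive. A rescaling of the basis makes (\ref{T}) symmetric,
with the off-diagonal entries $(a^2-b^2)\sqrt{h_mh_{r-m+1}}$. Take this basis as
orthonormal, and define maps $\mathbb C^{r+1}\to\mathbb C^r$ by
\[
Xe_m=\sqrt{h_m}\,e'_{m-1},\qquad Ye_m=\sqrt{h_{r-m}}\,e'_m .
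\]
Since $h_m-h_{r-m}=(2m-r)(n+2-r)$, comparison of entries gives
\begin{gather}
T_{r,\varepsilon}=\frac{1-w}2Z_1^\dagger Z_1+\frac{1+w}2Z_2^\dagger Z_2,\qquad
w=\frac{\varepsilon}{n+2-r},\\
Z_1=(a+b)X+(a-b)Y,\qquad Z_2=(a-b)X+(a+b)Y.\nonumber
\end{gather}
Here $|w|\le1/2$. As $ab\ne0$, a vector annihilated by $Z_1$ and $Z_2$ is
annihilated by $X$ and $Y$, and so is zero. Thus $T_{r,\varepsilon}$ is positive
definite for $r\ge1$.

Finally, a reducible $\cH$ is a direct integral of irreducible representations.
Smoothing (\ref{D}) with a countable approximate identity on $G$ turns it into
countably many equations with bounded decomposable operators. A bound state then
gives bound states of the same mass in a set of components of positive measure.
We arrive at the result.

\smallskip\noindent{\bf Theorem.} {\it Let the constants satisfy (\ref{range}),
and define $a,b$ by (\ref{ab}). In an irreducible unitary representation of $G$,
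the masses of the bound states of QPSDE are exactly the following.
\begin{enumerate}
\item In the representations (a), (b) and $\cH^{(-1)}$ there are none.
\item In the trivial representation and in $\cH^{(n)}$ with $-1<n\le0$, the only
mass is $M=0$.
\item In $\cH^{(n)}$ with $n=1,2,\dots$, the masses are $M=0$ and
$M=\pm i\sqrt t$. Here $t>0$ runs over the eigenvalues of the matrices
\begin{align*}
&T_{r,\varepsilon}, && 1\le r\le n,\\
&T_{r,\varepsilon}+2(n-r+1)(a^2+b^2), && 0\le r\le n-1,
\end{align*}
with $\varepsilon=0,1$ and $T_{r,\varepsilon}$ given by (\ref{T}).
\end{enumerate}
In any unitary representation, reducible or not, there is no bound state with
half-integer spin and none with real $M\ne0$.}
\smallskip

For example, for $n=1$ the values of $t$ are
\[
4a^2,\quad 4b^2,\quad 4(a^2+b^2),\quad 2(a^2+b^2)\pm2\sqrt{a^4-a^2b^2+b^4}.
\]
For $\kappa=0$, $\sigma=\mu/\lambda$ we have $a=b=\mu$, which is the case of
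Parthasarathy's operator. The matrices are then diagonal, and the first family is
\[
t=2\mu^2\left[h_m+h_{r-m}-\varepsilon(2m-r)\right].
\]
Let $\mu\lambda=1/n\to0$ with $\sigma$, $n-r$ and $r-m$ fixed. Then $t$ tends to
a positive multiple of $2\sigma$, and the canonical levels with $M^2<0$ are
recovered. The canonical levels with $M^2>0$ have no normalizable counterpart.

The second order equation was also suggested for diquarks and gluons [4].
Consider its spinless form $Q\phi=M^2\phi$, to which Statements 1 and 2 apply.
On leading coefficients $-Q=T_{r,0}+(n-r)(a^2+b^2)$, where $0\le r<n+1$. For
integer $n$ this gives $M^2\le0$. For $-1<n<0$ only $r=0$ is allowed, and there
is a single level
\[
M^2=|n|(\mu^2+\sigma^2\lambda^2).
\]
It is the only positive level of the spinless equation in an irreducible
representation.

\sect{6. Conclusion}

The masses of the bound states of QPSDE have been found for all oscillator
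strengths and all irreducible unitary representations of GSYA with
$|\kappa|<\mu\lambda$. The presence of the term $\sigma^2q^2$ does not imply
binding. At fixed mass the equation allows only countably many Lorentz
representations, whereas every representation suitable for a quark has a purely
continuous Lorentz spectrum. The surviving bound states have integer spin and are
massless or tachyonic. This holds for arbitrarily small $\mu$ and $\lambda$, and
also for the values proposed in [3, 4].

The result concerns normalizability in $\cH\otimes S$. It does not cover
$|\kappa|\ge\mu\lambda$, representations of the algebra that do not integrate to
$G$, or a different scalar product. A model with normalizable quark states must
use one of these possibilities or change the equation.

\bigskip
\noindent{\large\bf References}

\begin{enumerate}
\item H. Snyder, Phys. Rev. 71, 38 (1947); C.N. Yang, Phys. Rev. 72, 874 (1947).
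\item V.V. Khruschov, A.N. Leznov, Grav. Cosmol. 9, 159 (2003).
\item V.V. Khruschov, Grav. Cosmol. 15, 323 (2009); arXiv:0912.2819.
\item V.V. Khruschov, arXiv:1004.2116; arXiv:1012.4580.
\item H. Yukawa, Phys. Rev. 91, 416 (1953); R.P. Feynman, M. Kislinger,
F. Ravndal, Phys. Rev. D3, 2706 (1971); Y.S. Kim, M.E. Noz, Phys. Rev. D8, 3521
(1973).
\item S. Meljanac, S. Mignemi, arXiv:2411.06443; arXiv:2503.23146.
\item R. Parthasarathy, Ann. Math. 96, 1 (1972).
\item J. M\"ollers, Y. Oshima, arXiv:1209.2312 (the Theorem of the Introduction).
\item T. Hirai, Proc. Japan Acad. 38, 258 (1962); E. Thieleker, Trans. Amer.
Math. Soc. 199, 327 (1974).
\item C. Arends, F. Bang-Jensen, J. Frahm, arXiv:2406.11349.
\item L.E. Thomas, Commun. Math. Phys. 33, 335 (1973).
\item M.A. Naimark, {\it Linear representations of the Lorentz group.} Pergamon,
Oxford, 1964.
\item J.N. Bernstein, J. Geom. Phys. 5, 663 (1988).
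\item I.W. Herbst, Commun. Math. Phys. 53, 285 (1977).
\item B. Speh, T.N. Venkataramana, arXiv:0902.4620.
\end{enumerate}

\end{document}
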